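\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\interior}{int}
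\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Log-concavity of asymptotic multigraded Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which multidegrees carry syzygies of a high Veronese submodule, and at what rate the number of these syzygies grows. Consider any of the $n$ main rows of the Betti table of an $n$-dimensional variety. Outside a boundary layer of optimal width, the multidegrees that occur are exactly the lattice points of a dilated zonoid. The exponential growth rate of each multigraded Betti number is an explicit, strictly concave entropy. For Veronese embeddings of projective space, the same formula governs the multiplicity of every Schur module in the interior whose rows are well separated.
\end{abstract}

\maketitle

\section{Introduction}

McCabe and Smith \cite{MS} proved that the multigraded Hilbert series of high Veronese submodules are controlled by a zonotope and a log-concave function on it. We prove a theorem of the same shape for the individual Betti numbers of the Veronese embedding.

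Fix an infinite field $\Bbbk$ and an integer $(d\times \ell)$-matrix $A=[\ba_1\,\cdots\,\ba_\ell]$. Assume that the columns generate $\ZZ^d$ and that a linear form $\hgt$, the \define{height}, equals $1$ on each of them. Let $R$ be a $\ZZ^d$-graded $\Bbbk$-domain of Krull dimension $n+1\geq 3$, generated by nonzero elements $y_j$ of degree $\ba_j$. Let $M$ be a finitely generated $\ZZ^d$-graded $R$-module of positive rank. Write $R_i$ and $M_i$ for the parts of height $i$, and set $V:=R_r$. The syzygies of $\bigoplus_q M_{qr}$ over $\Sym V$ are the homology groups $K_{p,q}$ of
\[
\ext^{p+1}V\otimes M_{(q-1)r}\xrightarrow{\ \partial\ }\ext^{p}V\otimes M_{qr}\xrightarrow{\ \partial\ }\ext^{p-1}V\otimes M_{(q+1)r}\,.
\]
Their multidegrees lie in the lattice $\Gamma_r:=\{\bw\in\ZZ^d : \hgt(\bw)\in r\ZZ\}$. For $\bw\in\Gamma_r$, the \define{Betti number} $\beta_q(\bw)$ is the dimension of the degree-$\bw$ part of $K_{p,q}$, where $p=\hgt(\bw)/r-q$. Our goal is to describe $\beta_q(\bw)$ for $1\leq q\leq n$ and $r\gg0$.

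The measures $r^{-n}\sum_{\hgt(\bv)=r}(\dim R_{\bv})\,\delta_{\bv/r}$ converge to the Duistermaat--Heckman measure $\mu$ on $\Delta:=\conv(A)$. It determines a convex body, the \define{zonoid}
\[
Z:=\Bigl\{\int f(\bv)\,\bv\,d\mu(\bv) : 0\leq f\leq 1\Bigr\}\subset\RR^d ,
\]
and a function on it, the \define{entropy}
\[
H(\bu):=\inf_{\xi\in\RR^d}\bigl(L(\xi)-\xi\cdot\bu\bigr),\qquad\text{where}\quad L(\xi):=\int\log\bigl(1+e^{\xi\cdot\bv}\bigr)\,d\mu(\bv).
\]
The function $H$ is positive, smooth and strictly concave on $\interior(Z)$.

\begin{theorem}\label{thm:main}
Let $C\subset\interior(Z)$ be compact. There are constants $c$ and $c'$, with $c$ independent of $C$, such that the following hold for all $r\gg0$, all $1\leq q\leq n$ and all $\bw\in\Gamma_r$. Set $\bu:=\bw/r^{n+1}$.
\begin{enumerate}
\item[(a)] If $\bu$ has distance at least $c/r$ from the boundary of $Z$, then $\beta_q(\bw)\neq0$ if and only if $\bu\in Z$.
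\item[(b)] Uniformly for $\bu\in C$, we have $\log\beta_q(\bw)=r^nH(\bu)+O(r^{n-1})$.
\item[(c)] If $\bz\in\Gamma_r$ satisfies $\|\bz\|\geq c'r^{n+1/2}$ and $\bw\pm\bz\in r^{n+1}C$, then $\beta_q(\bw)^2>\beta_q(\bw+\bz)\,\beta_q(\bw-\bz)$.
\end{enumerate}
\end{theorem}

For Veronese varieties we can replace multidegrees by irreducible representations. Take $R=S:=\CC[x_0,\dots,x_n]$ with $A$ the identity matrix, so that $\mu$ is Lebesgue measure of mass $1/n!$ on the standard simplex. Fix $b\geq0$ and let $M_i:=S_{i+b}$. Then $K_{p,q}=K_{p,q}(\PP^n,\mathcal{O}(b);\mathcal{O}(r))$ is a sum of Schur modules $\mathbf{S}_\lambda$ for $\GL_{n+1}$, indexed by partitions $\lambda=(\lambda_0,\dots,\lambda_n)$ of $(p+q)r+b$.

\begin{theorem}\label{thm:schur}
Let $1\leq q\leq n$, and let $C$ be a compact subset of $\{\bu\in\interior(Z): u_0>u_1>\dots>u_n\}$. For $r\gg0$, every partition $\lambda\in r^{n+1}C$ of $(p+q)r+b$ occurs in $K_{p,q}$, and
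\[
\log\,[K_{p,q}:\mathbf{S}_\lambda]=r^nH(\lambda/r^{n+1})+O(r^{n-1}).
\]
If $p/r^n\to s\in(0,1/n!)$, then the number of non-isomorphic Schur modules in $K_{p,q}$ is asymptotic to $r^{n(n+1)}\vol(Z_s)/(n+1)!$, where $Z_s:=Z\cap\{\hgt=s\}$. This volume is a log-concave function of $s$.
\end{theorem}

Here and below, volumes in a hyperplane $\{\hgt=s\}\subset\RR^{n+1}$ are measured in the last $n$ coordinates.

When $d=1$, part (a) of Theorem~\ref{thm:main} says that $K_{p,q}\neq0$ for all but $O(r^{n-1})$ of the possible values of $p$. This is the uniform-in-$q$ form of the nonvanishing theorem of Ein and Lazarsfeld \cite{EL}; see \cite{EEL2} and \cite{Park} for sharper ranges in each row. For $d=1$, estimates in the spirit of (b) appear in \cite[\S3]{EL2} and \cite{Erman}.

The closest multigraded result is due to Zhou \cite{Zhou}, who described the closure of the normalized weights of the $K_{p,q}$ for a smooth toric variety. Theorem~\ref{thm:main} replaces density by a statement about every lattice point, computes the growth of the multiplicities, and applies to an arbitrary torus action in any characteristic. For Veronese varieties, Fulger and Zhou \cite{FZ} counted Schur modules when $p$ is fixed. Theorem~\ref{thm:schur} treats the range $p\asymp r^n$, where almost all of the syzygies lie.

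Both theorems have limits. They say nothing inside the boundary layer, so they do not address the conjecture of \cite{EL} on the exact ends of the rows. They also leave a subexponential factor undetermined, although \S\ref{sec:three} pins it down up to a constant in many cases.

\medskip

The motivation in \cite{MS} is the problem, posed by Ein and Lazarsfeld, of finding the asymptotic size of the Betti numbers of a high-degree embedding; see also \cite{EEL1}. A Hilbert series only records alternating sums, and these cannot separate the rows. Our results show that, at the exponential scale, there is nothing to separate. All $n$ rows have the same support and the same growth rate, and neither depends on the module.

A second motivation is computational. Bruce, Erman, Goldstein and Yang \cite{BEGY} computed multigraded Betti numbers and Schur decompositions for $\PP^2$, and observed unimodal patterns in the data. Haase and Zhang \cite{HZ} ask for the multigraded Betti numbers of all Veronese embeddings and prove bounds on their support. Theorem~\ref{thm:schur} gives an asymptotic explanation for such unimodality. It also shows that, counted without multiplicity, almost every Schur module in one row of the Betti table reappears in every other row.

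\medskip

Two examples show how to read the statements and why the boundary layer is needed.

\begin{example}
Consider $\PP^n$, and suppose that $p/\dim V\to x\in(0,1)$. The coordinate $u_0$ is maximized on $Z_{x/n!}$ by taking $f$ to be the indicator function of the corner $\{v_0\geq1-x^{1/n}\}$ of the simplex. Hence, for every $1\leq q\leq n$, the longest first row among the Schur modules in $K_{p,q}$ has length $\bigl(1-\frac{n}{n+1}x^{1/n}+o(1)\bigr)\,pr$. \hfill$\diamond$
\end{example}

\begin{example}
Give $M=R=S$ its standard grading, so that $d=1$ and $Z=[0,1/n!]$. For $r\gg0$, the group $K_{p,n}$ vanishes when $p<\binom{r+n}{n}-\binom{r-1}{n}-n$; see \cite[\S2]{EL2}. This bound has order $r^{n-1}$, so the width $c/r$ in part (a) cannot be reduced. The hypothesis on the rank is also needed, since $M=\Bbbk$ has no syzygies with $q\geq1$. \hfill$\diamond$
\end{example}

We prove both theorems in \S\ref{sec:two}. Eulerian polynomials, other groups and open problems appear in \S\ref{sec:three}.

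\section{The Proofs of the Main Theorems}\label{sec:two}

There are five steps. Step~1 bounds Betti numbers below by numbers of subset sums. Step~2 finds which subset sums exist, and Step~3 counts them; this proves Theorem~\ref{thm:main}. Step~4 produces highest weight vectors, and Step~5 counts those; this proves Theorem~\ref{thm:schur}.

Choose a $\ZZ^d$-homogeneous basis $\cB$ of $V$. For $F\subseteq\cB$, set
\[
\deg F:=\sum_{v\in F}\deg v,\qquad Z(F):=\sum_{v\in F}[0,1]\deg v,\qquad c_F(\bz):=\#\{G\subseteq F:\deg G=\bz\}.
\]
We call $F$ \define{large} if it omits only $O(r^{n-1})$ elements of $\cB$. Implicit constants may depend on $R$, $M$ and $C$, but never on $r$ or $\bw$. Those in Steps~1 and~2 do not involve $C$.

\subsection*{Step 1}

We build one cycle and one cocycle with a nonzero pairing, and then let the exterior algebra act on them. The construction is a coordinate-free version of the monomial cycles of Ein, Erman and Lazarsfeld \cite{EEL2}. It needs no Cohen--Macaulay hypothesis.

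\begin{proposition}\label{p:cycles}
For $1\leq q\leq n$ and $r\gg0$, there exist a large set $F\subseteq\cB$ and a vector $\bw_0\in\Gamma_r$ of norm $O(r^n)$ such that $\beta_q(\bw)\geq c_F(\bw-\bw_0)$ for all $\bw\in\Gamma_r$.
\end{proposition}

\begin{proof}
Until the last two paragraphs, we use only the grading by height. Choose a Noether normalization $P=\Bbbk[x_0,\dots,x_n]\subseteq R$ with $x_i\in R_1$. Since $M$ has positive rank over $P$, there is a homogeneous $P$-linear map $\tau\colon M\to P$ and an element $m\in M_a$ with $\tau(m)\neq0$. After a linear change of the $x_i$ and a rescaling of $m$, the form $\tau(m)$ contains a pure power of $x_q$ with coefficient $1$. Fix $k\geq\max(1,a)$, set $h:=x_q^{qk-a}m\in M_{qk}$, and let $t$ be the degree of $\tau(h)$. None of these choices depends on $r$.

Define $\phi\in M_{qr}^*$ by letting $\phi(y)$ be the coefficient of $(x_0\cdots x_{q-1})^{r-k}x_q^t$ in $\tau(y)$. Consider the subspaces
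\[
W:=V\cap(x_0^k,\dots,x_{q-1}^k)R,\qquad J:=V\cap(x_0^r,\dots,x_{q-1}^r,x_q^{t+1},x_{q+1},\dots,x_n)R .
\]
As $R$ is finite over $P$, we have $\dim V/W=O(r^{n-q})$, $\dim V/J=O(r^{q-1})$, and $W+J=V$ for $r\gg0$. The $P$-linearity of $\tau$ gives $\phi(J\cdot M_{(q-1)r})=0$.

Choose linear maps $w\mapsto w^{(i)}$ from $W$ to $R_{r-k}$, for $0\leq i<q$, such that $w=\sum_ix_i^kw^{(i)}$ and $(x_j^r)^{(i)}=\delta_{ij}x_j^{r-k}$ for $j<q$. Let $\partial_i$ be the operator on $\ext W\otimes M$ given by contraction with $w\mapsto w^{(i)}$. These operators anticommute and square to zero, and $\partial=\sum_ix_i^k\partial_i$ on $\ext W\otimes M$. Hence, for every $\omega\in\ext W$,
\[
\Xi(\omega):=\partial_0\partial_1\cdots\partial_{q-1}(\omega\otimes h)\in\ext V\otimes M_{qr}
\]
is a cycle.

Let $\sigma$ generate the top exterior power of $J^\perp\subseteq V^*$. Define $\Psi\colon\ext V\otimes M_{qr}\to\ext V$ by $\Psi(\omega\otimes y):=\phi(y)\,\sigma\lrcorner\,\omega$. This map kills boundaries. Indeed, write $\partial=\sum_v(v^*\lrcorner)\otimes v$ in a basis of $V$ extending one of $J$. The terms with $v\in J$ are killed by $\phi$, and the remaining terms have $\sigma\wedge v^*=0$.

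Expanding the definitions gives
\begin{equation}\label{eq:pairing}
\Psi\,\Xi(\omega)=\pm(\sigma|_W\wedge\Theta)\lrcorner\,\omega,\qquad\text{where}\quad\Theta(w_0,\dots,w_{q-1}):=\phi\bigl(\det(w_j^{(i)})\,h\bigr).
\end{equation}
Because $W+J=V$, the form $\sigma|_W$ is a nonzero decomposable form with kernel $W\cap J$. The elements $x_0^r,\dots,x_{q-1}^r$ lie in this kernel, and $\Theta(x_0^r,\dots,x_{q-1}^r)=1$. Thus $\sigma|_W\wedge\Theta\neq0$. For the cycle $\gamma:=\Xi(\det W)$, it follows that $\Psi(\gamma)$ is nonzero. Its exterior degree is $\dim W-q-\dim V/J=\dim V-O(r^{n-1})$.

Now decompose $\gamma$ and $\Psi$ into $\ZZ^d$-homogeneous components. Since $\partial$ is homogeneous, the components of $\gamma$ are cycles and those of $\Psi$ kill boundaries. Pick components $\gamma'$ and $\Psi'$ with $\eta:=\Psi'(\gamma')\neq0$. The map $\Psi'$ lowers degrees by a vector $\bw_0\in\Gamma_r$, which is a sum of $\dim V/J$ degrees from $V$ and one degree from $M_{qr}$. So $\|\bw_0\|=O(r^q)$. Contraction with an element of $V^*$ preserves cycles and commutes with $\Psi'$ up to sign. Therefore the image of $\bigoplus_pK_{p,q}$ under $\Psi'$ contains every contraction of $\eta$.

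Order $\cB$, write $e_G$ for the wedge product of $G\subseteq\cB$, and order these monomials lexicographically. Let $e_F$ be the leading monomial of $\eta$. The set $F$ is large. For $G\subseteq F$, the contraction $e^*_{F\setminus G}\lrcorner\,\eta$ is homogeneous with leading monomial $e_G$. These contractions are linearly independent, which proves the inequality.
\end{proof}

\subsection*{Step 2}

We first compare $\cB$ with $\mu$. The standard monomials in the $y_j$, for any term order, form a homogeneous basis of $R$. They admit a Stanley decomposition into finitely many disjoint families, each consisting of a fixed monomial times all monomials in at most $n+1$ of the $y_j$; see \cite{SW}. A family with fewer than $n+1$ variables has $O(r^{n-1})$ members of height $r$. A family with $n+1$ variables gives a Riemann sum over an $n$-simplex. This proves that $\mu$ exists. It also shows that, for every large $F$ and every Lipschitz function $g$ on $\Delta$,
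\begin{equation}\label{eq:riemann}
\sum_{v\in F}g(\deg v/r)=r^n\int g\,d\mu+O\bigl(r^{n-1}(\sup|g|+\operatorname{Lip}g)\bigr).
\end{equation}

Since $R$ is a domain, the subspace $y_j^{\,r-i}R_i\subseteq V$ has dimension $\dim R_i$. Taking $i=\lfloor\varepsilon r\rfloor$ shows that every $\ba_j$ lies in the support of $\mu$. Thus $\mu$ is not supported in a linear hyperplane, and $Z$ has dimension $d$. The support function of $Z$ is $h_Z(\xi)=\int\max(\xi\cdot\bv,0)\,d\mu$. By \eqref{eq:riemann}, for large $F$,
\begin{equation}\label{eq:support}
h_{Z(F)}(\xi)=r^{n+1}h_Z(\xi)+O(r^n\|\xi\|).
\end{equation}

The next lemma turns lattice points of a zonotope into subset sums. It combines Shapley--Folkman rounding with the absorption method of additive combinatorics.

\begin{lemma}\label{l:absorb}
For $r\gg0$, every large set $F$ contains a subset $F_0$ of size $O(r)$, and there is a vector $\bc\in\Gamma_r$ of norm $O(r^2)$, with the following property. For all $F'\subseteq F\setminus F_0$ and all $\bz\in Z(F')\cap\Gamma_r$, we have $c_{F'\cup F_0}(\bc+\bz)>0$.
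\end{lemma}

\begin{proof}
The differences $\ba_j-\ba_1$ generate the lattice of vectors of height $0$. So there is an integer $\kappa$, depending only on $A$, such that every such lattice vector of norm at most $2dr\max_j\|\ba_j\|$ equals $\sum_jn_j(\ba_j-\ba_1)$ with integers $|n_j|\leq\kappa r$.

Multiplication by $y_j$ is injective. Hence there is an injection $\iota_j$, raising degrees by $\ba_j$, from a homogeneous basis of $R_{r-1}$ into $\cB$. When $\ba_j\neq\ba_1$, this gives on the order of $r^n$ pairs $(\iota_1v,\iota_jv)$ whose degrees differ by $\ba_j-\ba_1$. Each element of $\cB$ lies in at most two of these pairs, and all but $O(r^{n-1})$ of the pairs lie in $F$. Since $n\geq2$, we may greedily choose $2\kappa r$ such pairs in $F$ for each $j$, all of them disjoint.

Let $F_0$ consist of these pairs and $d$ further elements, called singles. For each $j$, take the first member from half of the pairs and the second member from the other half. Let $\bc$ be the degree of the resulting set. By switching members within pairs, we can add to $\bc$ any vector $\sum_jn_j(\ba_j-\ba_1)$ with $|n_j|\leq\kappa r$.

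The polytope $\{\bt\in[0,1]^{F'}:\sum_v t_v\deg v=\bz\}$ is nonempty, and any vertex has at most $d$ non-integral coordinates. Hence $\bz=\deg G+\be$, where $G\subseteq F'$ and $\be$ is a combination of at most $d$ degrees from $V$ with coefficients in $[0,1]$. As $\be\in\Gamma_r$, its height is $ir$ for an integer $0\leq i\leq d$. Subtracting the degrees of $i$ singles from $\be$ leaves a lattice vector of height $0$ and norm at most $2dr\max_j\|\ba_j\|$. Switching pairs supplies this vector.
\end{proof}

We can now prove part (a). If $\beta_q(\bw)\neq0$, then $\bw$ is a degree of $\ext V\otimes M_{qr}$, so it lies within $O(r)$ of $Z(\cB)$. By \eqref{eq:support}, the point $\bu$ lies within $O(1/r)$ of $Z$.

Conversely, suppose that $\bu\in Z$ has distance at least $c/r$ from the boundary. Then $\xi\cdot\bu\leq h_Z(\xi)-c\|\xi\|/r$ for all $\xi$. Take $F$ and $\bw_0$ from Proposition~\ref{p:cycles}, and $F_0$ and $\bc$ from Lemma~\ref{l:absorb}. The set $F\setminus F_0$ is large and $\|\bw_0+\bc\|=O(r^n)$. For a sufficiently large constant $c$, equation \eqref{eq:support} gives $\bw-\bw_0-\bc\in Z(F\setminus F_0)$. Therefore $\beta_q(\bw)\geq c_F(\bw-\bw_0)>0$.

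\subsection*{Step 3}

We count by exponential tilting, as in Cram\'er's theorem. The Hessian of $L$ is positive definite, because $\mu$ is not supported in a linear hyperplane. Moreover $L>h_Z$. For $\bu\in C$, we therefore have $L(\xi)-\xi\cdot\bu>\delta\|\xi\|$, where $\delta>0$ depends only on $C$. So the infimum defining $H(\bu)$ is positive and is attained at a unique point $\xi(\bu)$, characterized by $\nabla L(\xi(\bu))=\bu$. By Legendre duality, $H$ is smooth with negative definite Hessian on $\interior(Z)$.

Let $F$ be large, and let $\bz\in\RR^d$ satisfy $\bz=r^{n+1}\bu+O(r^n)$ with $\bu\in C$. By \eqref{eq:riemann},
\[
\Phi(\xi):=\sum_{v\in F}\log\bigl(1+e^{\xi\cdot\deg v/r}\bigr)-\frac{\xi\cdot\bz}{r}=r^n\bigl(L(\xi)-\xi\cdot\bu\bigr)+O\bigl(r^{n-1}(1+\|\xi\|)\bigr).
\]
It follows that $\Phi$ attains its minimum at a bounded point $\xi_r$, and that, uniformly in $\bu$,
\begin{equation}\label{eq:saddle}
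\xi_r=\xi(\bu)+o(1),\qquad\Phi(\xi_r)=r^nH(\bu)+O(r^{n-1}).
\end{equation}
Form a random set $G\subseteq F$ by including each $v$ independently with probability $\pi_v:=1/(1+e^{-\xi_r\cdot\deg v/r})$. The equation $\nabla\Phi(\xi_r)=0$ says that $\deg G$ has mean $\bz$. Each particular set $G$ has probability
\begin{equation}\label{eq:prob}
\exp\bigl(\xi_r\cdot(\deg G-\bz)/r-\Phi(\xi_r)\bigr).
\end{equation}
In particular, $c_F(\bz)\leq e^{\Phi(\xi_r)}$. The number $\beta_q(\bw)$ is at most the sum of $c_{\cB}(\bw-\deg y)$ over the $O(r^n)$ elements $y$ of a homogeneous basis of $M_{qr}$. This gives the upper bound in (b).

For the lower bound, take $F$, $\bw_0$, $F_0$ and $\bc$ as in Step~2, and set
\[
\rho:=2r\,(\dim V)^{1/2}\max_j\|\ba_j\|=O(r^{n/2+1})=O(r^n).
\]
Choose $\varepsilon>0$ such that every unit vector $\xi$ has $|\xi\cdot\ba_j|\geq2\varepsilon$ for some $j$. Since $\ba_j$ lies in the support of $\mu$, on the order of $r^n$ elements $v\in F\setminus F_0$ satisfy $\|\deg v/r-\ba_j\|\leq\varepsilon$. Let $F_1$ consist of $\lceil2\rho/(\varepsilon r)\rceil=O(r^{n-1})$ such elements for each $j$. The centrally symmetric zonotope $Z(F_1)$ has width at least $2\rho$ in every direction. So it contains the ball of radius $\rho$ about its centre $\bc_1$, and $\|\bc_1\|=O(r^n)$.

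Apply the random construction to the large set $F_2:=F\setminus(F_0\cup F_1)$ and the point $\bz:=\bw-\bw_0-\bc-\bc_1$. The mean of $\|\deg G-\bz\|^2$ is at most $\rho^2/4$, so $\|\deg G-\bz\|\leq\rho$ with probability at least $3/4$. By \eqref{eq:saddle} and \eqref{eq:prob}, the number of sets $G\subseteq F_2$ satisfying this inequality is at least
\[
\exp\bigl(r^nH(\bu)-O(r^{n-1})-O(\rho/r)\bigr)=\exp\bigl(r^nH(\bu)-O(r^{n-1})\bigr).
\]
For each of them, $\bw-\bw_0-\bc-\deg G$ lies in $Z(F_1)\cap\Gamma_r$. By Lemma~\ref{l:absorb}, we can enlarge $G$ by elements of $F_0\cup F_1$ to a set of degree $\bw-\bw_0$. Distinct sets $G$ have distinct enlargements, so Proposition~\ref{p:cycles} completes the proof of (b).

For (c), we may assume that $C$ is convex. There is then a constant $\varepsilon'>0$ with $2H(\bu)-H(\bu+\bv)-H(\bu-\bv)\geq\varepsilon'\|\bv\|^2$ whenever $\bu\pm\bv\in C$. For $\bv=\bz/r^{n+1}$, we get $r^n\varepsilon'\|\bv\|^2\geq\varepsilon'(c')^2r^{n-1}$. This exceeds the errors in (b) when $c'$ is large. Theorem~\ref{thm:main} is proved.

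\subsection*{Step 4}

We turn to Theorem~\ref{thm:schur}. Let $\cB$ be the monomials of degree $r$, and let $\be_0,\dots,\be_n$ be the standard basis of $\ZZ^{n+1}$. We give $K_{p,q}$ its grading by torus weights. This differs from the grading in Theorem~\ref{thm:main}, applied to $M=S(b\be_0)$, by the harmless shift $b\be_0$. Let $U\subset\GL_{n+1}$ be the group of $g$ with $gx_j\in x_j+\langle x_0,\dots,x_{j-1}\rangle$ for all $j$, and let $\fu$ be its Lie algebra. The multiplicity $[K_{p,q}:\mathbf{S}_\lambda]$ is the dimension of the space of $U$-invariants of weight $\lambda$. In particular, the upper bound in Theorem~\ref{thm:schur} follows from Theorem~\ref{thm:main}.

Run Step~1 with $\tau$ the identity, $k=1$, $t=q+b$ and $h=x_q^t$. For each monomial $w\in W$, pick one index $i<q$ such that $x_i$ divides $w$. Set $w^{(i)}:=w/x_i$ and let the other components be zero. Then $\Xi$ is homogeneous for the torus.

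\begin{lemma}\label{l:equiv}
The map $\ext W\to\bigoplus_pK_{p,q}$ induced by $\Xi$ is $U$-equivariant.
\end{lemma}

\begin{proof}
We first show that the class of $\Xi(\omega)$ does not depend on the decomposition $\partial=\sum_{i<q}x_i\partial_i$. All syzygies on $x_0,\dots,x_{q-1}$ are generated by Koszul syzygies. So any two decompositions are linked by moves that replace $(\partial_i,\partial_j)$ with $(\partial_i+x_j\delta,\ \partial_j-x_i\delta)$, where $\delta$ is contraction with a linear map $W\to S_{r-2}$. Such a move changes $\partial_i\partial_j$ by $-(x_i\partial_i+x_j\partial_j)\delta$. It therefore changes $\partial_0\cdots\partial_{q-1}$ by $\pm\,\partial\,\delta\prod_{l\neq i,j}\partial_l$, whose values are boundaries. Similarly, the identity $x_i\partial_0\cdots\partial_{q-1}=\pm\,\partial\prod_{l\neq i}\partial_l$ shows that the class depends on $h$ only modulo $(x_0,\dots,x_{q-1})$.

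An element $g\in U$ preserves $W$ and fixes $h$ modulo this ideal. It also gives $\partial=\sum_i(gx_i)(g\partial_ig^{-1})$. Expanding the $gx_i$ yields a decomposition $\partial=\sum_ix_i\partial_i'$ in which the $\partial_i'$ are unitriangular combinations of the $g\partial_ig^{-1}$. Hence $\partial_0'\cdots\partial_{q-1}'=g\,\partial_0\cdots\partial_{q-1}\,g^{-1}$, and the lemma follows.
\end{proof}

Let $W_0$ be spanned by the monomials in $x_0,\dots,x_q$ of degree $r$ in which $x_q$ has exponent at most $t$. For $r>t$, it is a $U$-stable subspace of $W$ of dimension $O(r^{q-1})$. Let $W_1$ be spanned by the remaining monomials in $W$. Each of these is divisible by $x_q^{t+1}$ or by some $x_j$ with $j>q$, and so are its components $w^{(i)}$. Thus both $\sigma|_W$ and $\Theta$ vanish as soon as one argument lies in $W_1$.

The monomials outside $J$ are those in $W_0$ other than $x_0^r,\dots,x_{q-1}^r$. So $\sigma|_W\wedge\Theta$ is a nonzero form of degree $\dim W_0$ pulled back from $W/W_1$. By \eqref{eq:pairing}, the map $\omega\mapsto\Psi\,\Xi(\det W_0\wedge\omega)$ is a nonzero scalar on each $\ext^jW_1$. Together with Lemma~\ref{l:equiv}, this shows that $\omega\mapsto\Xi(\det W_0\wedge\omega)$ induces a $U$-equivariant injection
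\[
\ext(W/W_0)\hookrightarrow\textstyle\bigoplus_pK_{p,q}.
\]
It raises weights by a vector $\bw_0$ of norm $O(r^q)$ and height $r\dim W_0+b$.

Set $Y:=\{f\in S_{r-1}:x_0f\in W_0\}$ and $Q:=S_{r-1}/Y$. Multiplication by $x_0$ embeds $Q$ in $W/W_0$ as a $U$-module. Given $\lambda$ as in the theorem, put
\[
\bz:=\lambda-\bw_0\in\Gamma_r,\qquad p':=\hgt(\bz)/r,\qquad\nu:=\bz-p'\be_0 .
\]
We have shown that $[K_{p,q}:\mathbf{S}_\lambda]\geq\dim H^0(\fu,\ext^{p'}Q)_\nu$.

\begin{lemma}\label{l:kostant}
For $r\gg0$ and $i>0$, we have $H^i(\fu,\ext^{p'}Q)_\nu=0$.
\end{lemma}

\begin{proof}
We use the following consequence of Kostant's theorem \cite{Kostant}. If $E$ is a finite-dimensional rational $\GL_{n+1}$-module and $i>0$, then no weight of $H^i(\fu,E)$ is weakly decreasing.

The module $\ext^{p'}Q$ has a left Koszul resolution with terms $E_j:=\Sym^jY\otimes\ext^{p'-j}S_{r-1}$. It is enough to show that $H^{i+j}(\fu,E_j)_\nu=0$ for all $j\geq0$. This is automatic when $j\geq\dim\fu$. For smaller $j$, the module $\Sym^jY$ has a $U$-stable filtration whose quotients are characters $\chi$ of norm $O(r)$. Since $\nu=\lambda+O(r^n)$ and consecutive parts of $\lambda$ differ by at least a constant times $r^{n+1}$, each $\nu-\chi$ is decreasing. Kostant's theorem for $\ext^{p'-j}S_{r-1}$ gives the vanishing.
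\end{proof}

The space of invariants is therefore computed by an Euler characteristic. Let $F$ be the large set of monomials that are divisible by $x_0$ and do not lie in $W_0$. Identifying each $v\in F$ with the corresponding monomial, we obtain
\begin{equation}\label{eq:weyl}
[K_{p,q}:\mathbf{S}_\lambda]\ \geq\ [x^{\bz}]\ \prod_{i<j}\Bigl(1-\frac{x_j}{x_i}\Bigr)\prod_{v\in F}(1+v).
\end{equation}

\subsection*{Step 5}

The right side of \eqref{eq:weyl} is an alternating sum of nearly equal terms. We evaluate it with a local limit theorem.

\begin{lemma}\label{l:local}
Let $F$ be a large set of monomials. Let $\bz\in\Gamma_r$ satisfy $\bz=r^{n+1}\bu+O(r^n)$, with $\bu$ in a compact subset of $\interior(Z)$. Let $g_r$ be Laurent polynomials whose exponents lie in $\Gamma_r$ and have norm $O(r)$, and whose coefficients have size $r^{O(1)}$. Suppose that, for some integer $e$, we have $r^{-e}g_r(e^{\zeta_0/r},\dots,e^{\zeta_n/r})\to g(\zeta)$ uniformly on compact subsets of $\CC^{n+1}$. Then $\log c_F(\bz)=r^nH(\bu)+O(r^{n-1})$ and
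\[
[x^{\bz}]\ g_r\prod_{v\in F}(1+v)=\bigl(g(\xi(\bu))+o(1)\bigr)\,r^e\,c_F(\bz).
\]
\end{lemma}

\begin{proof}
Use the random set $G$ from Step~3, and let $\varphi(\vartheta)$ be the mean of $\exp(\mathrm{i}\,\vartheta\cdot(\deg G-\bz)/r)$. The characters $\bv\mapsto e^{\mathrm{i}\,\vartheta\cdot\bv/r}$ of $\Gamma_r$ are parametrized by
\[
\Omega:=\{\vartheta\in\RR^{n+1}:|\vartheta_0|\leq\pi\ \text{and}\ |\vartheta_j-\vartheta_0|\leq\pi r\ \text{for all }j\}.
\]
By Fourier inversion, the desired coefficient equals
\begin{equation}\label{eq:fourier}
\frac{e^{\Phi(\xi_r)}}{\vol\Omega}\int_\Omega g_r\bigl(e^{(\xi_r+\mathrm{i}\vartheta)/r}\bigr)\,\varphi(\vartheta)\,d\vartheta .
\end{equation}
The probabilities $\pi_v$ are bounded away from $0$ and $1$. Hence $|\varphi(\vartheta)|\leq e^{-\varepsilon D(\vartheta)}$ for some $\varepsilon>0$, where $D(\vartheta):=\sum_{v\in F}\bigl(1-\cos(\vartheta\cdot\deg v/r)\bigr)$.

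We claim that $D(\vartheta)$ is at least a positive constant times $r^n\min(1,\|\vartheta\|^2)$ on $\Omega$. The exponents of $\cB$ lie on $O(r^{n-1})$ lines parallel to $\be_j-\be_0$. Along each line, the sum of $e^{\mathrm{i}\,\vartheta\cdot\deg v/r}$ is a geometric series of modulus at most $\pi r/|\vartheta_j-\vartheta_0|$. So there is a constant $\kappa$ such that $D(\vartheta)\geq\#F/2$ whenever $\|\vartheta\|\geq\kappa$. For $\|\vartheta\|\leq\kappa$, equation \eqref{eq:riemann} gives
\[
D(\vartheta)=r^n\int\bigl(1-\cos(\vartheta\cdot\bv)\bigr)\,d\mu+O(r^{n-1}\|\vartheta\|^2),
\]
and the integral is at least a positive constant times $\|\vartheta\|^2$. This proves the claim.

Consequently, the region $\|\vartheta\|\geq r^{-n/2}\log r$ contributes less than any power of $r$ to the integral in \eqref{eq:fourier}. On the complementary region, Taylor expansion gives $\varphi(\vartheta)=\exp\bigl(-\frac12\Sigma(\vartheta)+o(1)\bigr)$. Here $\Sigma(\vartheta)$ is the variance of $\vartheta\cdot\deg G/r$, which is comparable to $r^n\|\vartheta\|^2$; there is no linear term because $\deg G$ has mean $\bz$. On the same region, the factor involving $g_r$ equals $r^e\bigl(g(\xi(\bu))+o(1)\bigr)$. Taking $g_r=1$ gives $\log c_F(\bz)=\Phi(\xi_r)+O(\log r)$. Comparing the general case with this one gives the second formula.
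\end{proof}

Apply the lemma to \eqref{eq:weyl}, with $\bu=\lambda/r^{n+1}$, $e=-\binom{n+1}{2}$ and $g(\zeta)=\prod_{i<j}(\zeta_i-\zeta_j)$. The function $L$ is symmetric and strictly convex, so $\xi_i-\xi_j$ has the same sign as the difference of the $i$-th and $j$-th coordinates of $\nabla L(\xi)$. Thus $g(\xi(\bu))$ is positive on $C$, and it is bounded away from $0$ there by compactness. This proves the lower bound on $[K_{p,q}:\mathbf{S}_\lambda]$.

Finally, suppose that $p/r^n\to s\in(0,1/n!)$. By Theorem~\ref{thm:main}(a), every $\lambda$ that occurs has $\lambda/r^{n+1}$ within $o(1)$ of $Z_s$. By what we just proved, every $\lambda$ occurs when $\lambda/r^{n+1}$ stays away from the boundary of $Z$ and from the walls $u_i=u_j$. The decreasing chamber contains the fraction $1/(n+1)!$ of the volume of $Z_s$, so counting lattice points gives the stated asymptotics. The volumes of parallel slices of a convex body are log-concave by the Brunn--Minkowski inequality; see \cite[Proposition~2.1]{MS}. Theorem~\ref{thm:schur} is proved.

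\section{Other Connections}\label{sec:three}

We record two further consequences and some problems that remain open.

\subsection*{Eulerian Polynomials}

The polytopes of \cite{MS} enter at the next order of approximation. Take $M=R=S$ with its $\ZZ^{n+1}$-grading. Let $F$ consist of the monomials of degree $r$ other than $x_0^r,\dots,x_n^r$. For the hypersimplex $P(q):=\{\bt\in[0,1]^{n+1}:\sum_it_i=q\}$, set
\[
E_q(\xi):=\int_{P(q)}e^{\xi\cdot\bt}\,d\bt,\qquad E:=\sum_{q=1}^n(-1)^qE_q .
\]
Since $n!\vol P(q)$ is an Eulerian number, $n!\,E(s,\dots,s)$ is the Eulerian polynomial $K_{[1\,\cdots\,1]}$ of \cite{MS} evaluated at $-e^s$.

\begin{proposition}
Uniformly for $\bu=\bw/r^{n+1}$ in a compact subset of $\interior(Z)$, and with all functions evaluated at $\xi(\bu)$, we have
\[
\sum_{q=1}^n\frac{(-1)^q\beta_q(\bw)}{r^nc_F(\bw)}=E+o(1),\qquad E_q-E_{q-1}-E_{q+1}-o(1)\leq\frac{\beta_q(\bw)}{r^nc_F(\bw)}\leq E_q+o(1).
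\]
\end{proposition}

\begin{proof}
The powers $x_0^r,\dots,x_n^r$ form a regular sequence. So the $K_{p,q}$ are also the homology groups of the complex with terms $\ext^p\langle F\rangle\otimes\overline S_{qr}$, where $\overline S:=S/(x_0^r,\dots,x_n^r)$. The character of $\overline S_{qr}$ satisfies the hypotheses of Lemma~\ref{l:local} with $e=n$ and $g=E_q$. Hence the $q$-th term has dimension $(E_q+o(1))\,r^nc_F(\bw)$ in degree $\bw$. Both statements follow.
\end{proof}

The function $E$ is real-analytic and nonzero. Away from its zeros, the largest of $\beta_1(\bw),\dots,\beta_n(\bw)$ is therefore within a constant factor of $r^nc_F(\bw)$. Every row is the largest somewhere. Indeed, if $\xi$ has $q$ coordinates equal to $s$ and the rest equal to $-s$, then $E_j(\xi)/E_q(\xi)\to0$ as $s\to\infty$ for all $j\neq q$. Which row is largest at an arbitrary point of $Z$, and is it asymptotic to $|E|\,r^nc_F(\bw)$?

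\subsection*{Reductive Groups}

A weaker form of Theorem~\ref{thm:schur} holds for every group. Suppose that $\Bbbk=\CC$ and that the $\ZZ^d$-grading comes from a maximal torus in a connected reductive group acting on $R$ and $M$ and preserving heights. Let $\bu\in\interior(Z)$ be dominant, and fix $1\leq q\leq n$. Then there are highest weights $\lambda_r$ with $\lambda_r/r^{n+1}\to\bu$ whose multiplicities in $\bigoplus_pK_{p,q}$ are $\exp\bigl(r^nH(\bu)+o(r^n)\bigr)$.

To see this, choose $\bw_r\in\Gamma_r$ with $\bw_r/r^{n+1}\to\bu$. Only polynomially many irreducible representations occur, and each has polynomial dimension. By Theorem~\ref{thm:main}, some irreducible representation containing the weight $\bw_r$ has multiplicity at least $\exp\bigl(r^nH(\bu)-O(r^{n-1})\bigr)$. Let $\lambda_r$ be its highest weight, and let $\bu'$ be a limit point of $\lambda_r/r^{n+1}$.

The bound $c_{\cB}(\bz)\leq e^{\Phi(\xi)}$ holds for every $\bz$ and $\xi$, so $H(\bu')\geq H(\bu)$. Hence every Weyl conjugate $\bu''$ of $\bu'$ satisfies $\xi(\bu)\cdot\bu''\leq\xi(\bu)\cdot\bu$. As $\bu$ is a convex combination of these conjugates, equality holds for one of them. For that conjugate, $\xi(\bu)$ attains the infimum defining $H(\bu'')$, so $\bu''=\nabla L(\xi(\bu))=\bu$. Since $\bu$ and $\bu'$ are both dominant, $\bu'=\bu$.

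We do not know whether every regular dominant weight in the interior occurs in this generality. Even for $\PP^n$, our method does not reach partitions in which two parts differ by only $O(r^n)$.

\end{document}
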